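# Bounded Submodules and Three Chains of Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schmidmeier's theorem on the representation type of the category $\mathcal S_m(k[T]/T^n)$ of $T^m$-bounded submodules of $T^n$-bounded modules. A free presentation turns an object into a representation of an infinite poset which is a union of three chains. In the finite and tame cases, a single direct sum decomposition shows that the object comes from a fixed finite part of this poset. The criteria of Kleiner and Nazarova then apply, and their hypotheses reduce to two inequalities. Two explicit configurations of subspaces account for the infinite and the wild cases.

---

Let $k$ be a field and let $m\le n$ be positive integers. An object of $\mathcal S_m(k[T]/T^n)$ is a pair $(A\subseteq B)$ of finite dimensional $k[T]$-modules with $T^mA=0$ and $T^nB=0$. Its dimension is $\dim B$. A morphism to $(A'\subseteq B')$ is a $k[T]$-linear map $B\to B'$ taking $A$ into $A'$. These are Krull–Schmidt categories, and each is a full subcategory of those with larger $m$ and $n$. Our purpose is to give a new proof of the main theorem of [15].

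**Theorem 1.** *Over any field $k$, the category $\mathcal S_m(k[T]/T^n)$ is*

1. *of finite type, if $m\le2$, or $n\le5$, or $(m,n)=(3,6)$;*
2. *of tame infinite type, if $(m,n)$ is $(3,7)$, $(4,6)$, $(5,6)$ or $(6,6)$;*
3. *of wild type, for all other pairs $(m,n)$.*

After a comment on earlier proofs we state the classical results on posets and quivers that will be used. We then introduce a poset $P$ and a functor $F$ from its representations to our category. An object lies in the image of $F$ as soon as a certain lattice splits off. We construct this lattice in three cases: (1) $m\le2$; (2) $m=3$, $n=7$; and (3) $m=n=6$. This gives finiteness and tameness. The last section treats infinite and wild type.

## A Comment on Earlier Proofs

For $m<n$, the proof in [15] computes Auslander–Reiten quivers of Galois coverings case by case. For $m=n$ it relies on the work of Richman and Walker [10] and of Ringel and Schmidmeier [11], [12]. In [12] the case $n=6$ is analyzed by means of a tubular algebra, and the gradability of all objects is deduced from the resulting classification.

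Finiteness for $n\le5$ goes back to Plahotnik [9]. Tameness for $m=n=6$ was first shown by Simson [17], who treats more general problems in [18]. Kussin, Lenzing and Meltzer [6] relate the case $m=n$ to weighted projective lines. Recently Schlegel [14] has reduced Birkhoff's problem for $\mathbb Z/p^6$ to the classification in [12].

Here gradability is proved first, and directly. No Auslander–Reiten quiver is computed, no tubular algebra occurs, and no result about submodule categories is used. We do not recover the lists of indecomposables in [12] and [15].

Several ideas are borrowed.

- The passage from systems of lattices to a periodic poset comes from the theory of tiled orders, see Zavadskij and Kirichenko [19] and Rump [13].
- Lemma 5 is an elementary version of the idea of Dowbor and Skowroński [3] to find a grading by decomposing the pull-up of a module.
- Lemma 6 is an instance of the splitting lemma for posets of Nazarova and Roiter [8].
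- The two critical subposets used below correspond to tame concealed algebras in [15], where the pushout leading to $\tilde{\mathbb E}_8$ also appears. A connection between the case $n=6$ and a poset with nine points is announced in [12].

What appears to be new is the construction of the splitting lattice from the defect, in Lemmas 7–9.

## Some Classical Results

For a poset $D$, a *$D$-space* is a vector space $V$ with subspaces $V_p$, $p\in D$, such that $V_p\subseteq V_q$ whenever $p\le q$. Morphisms are the linear maps which respect these subspaces. All $D$-spaces are finite dimensional, except for the space $E$ introduced below.

Let $\Gamma=k[t,f^{-1}]$, where $f$ is a nonzero polynomial. A *family* of $D$-spaces is a free $\Gamma$-module of finite rank with a monotone system of direct summands indexed by $D$. A family in $\mathcal S_m(k[T]/T^n)$ is a pair $\mathcal A\subseteq\mathcal B$ of $\Gamma[T]$-modules, annihilated by $T^m$ and $T^n$ respectively, with $\mathcal A$ and $\mathcal B/\mathcal A$ free of finite rank over $\Gamma$. The *members* of a family arise by substituting scalars for $t$.

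Over an algebraically closed field, a category is *tame* if its indecomposables of any given dimension are, up to isomorphism, members of finitely many families. Over an arbitrary field, tameness refers as usual to the algebraic closure. The remark after Proposition 10 turns this into a parametrization of the objects over $k$ itself.

The category is *wild* if it receives a functor from the finite dimensional $k\langle\alpha,\beta\rangle$-modules which preserves indecomposability, reflects isomorphisms, and is given by tensoring with a pair that is free of finite rank over $k\langle\alpha,\beta\rangle$. Finite, infinite and wild type will be established directly over $k$.

We write $(\ell_1,\ell_2,\ell_3)$ for the disjoint union of three chains with $\ell_1,\ell_2,\ell_3$ points. We write $(\mathsf N,\ell)$ for the disjoint union of the poset $p<q>p'<q'$ and a chain with $\ell$ points. Note that $(\mathsf N,\ell)$ contains $(1,2,\ell)$. Subposets are always full.

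**Theorem 2** (Kleiner [5], Nazarova [7]; see [16, Chapters 10 and 15]). *Let the finite poset $D$ be a union of three chains.*

1. *If $D$ contains none of $(2,2,2)$, $(1,3,3)$, $(1,2,5)$, $(\mathsf N,4)$, then over any field there are only finitely many indecomposable $D$-spaces, up to isomorphism.*
2. *If $D$ contains none of $(2,2,3)$, $(1,3,4)$, $(1,2,6)$, $(\mathsf N,5)$, then the category of $D$-spaces over an algebraically closed field is tame.*

The other posets on the lists of Kleiner and Nazarova have width at least four, so they cannot occur in $D$.

Next consider a quiver of type $\tilde{\mathbb E}_6$ or $\tilde{\mathbb E}_8$ with minimal positive radical vector $h$. The *defect* of a representation $M$ is
$$\partial M=\sum_j\Big(h_j-\sum_{i\to j}h_i\Big)\dim M_j .$$
Direct sums of indecomposables of defect zero are called *regular*.

**Theorem 3** (Dlab and Ringel [2]; see also [1, Chapter VIII]). *The following holds over any field.*

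1. *Let $M,M'$ be indecomposable with $\partial M\ge0\ge\partial M'$, and not both of defect zero. Then $\operatorname{Hom}(M,M')=0=\operatorname{Ext}^1(M',M)$.*
2. *Kernels, images and cokernels of maps between regular representations are regular. In particular, the regular representations form an abelian category.*

## A Related Problem: Three Chains of Subspaces

Let $P=P(m,n)$ be the union of three increasing chains $(x_i)$, $(y_i)$, $(z_i)$, indexed by $i\in\mathbb Z$, with the order generated by the further relations
$$x_i<y_i<z_i,\qquad y_i<x_{i+m},\qquad z_i<x_{i+n}.$$
Thus each of $x_i<y_j$, $x_i<z_j$, $y_i<z_j$ holds exactly for $j\ge i$. The relation $y_i<x_j$ holds exactly for $j\ge i+m$, and each of $z_i<x_j$, $z_i<y_j$ holds exactly for $j\ge i+n$.

Put $c=\max\{n,5\}$, and let $P_c$ be the finite subposet of points with index between $-c$ and $c$. We extend a $P_c$-space $V$ to a $P$-space by setting $V_p=0$ for smaller indices and $V_p=V$ for larger ones. Define
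$$F(V)=\Big(\bigoplus_i V_{y_i}/V_{x_i}\ \subseteq\ \bigoplus_i V_{z_i}/V_{x_i}\Big),$$
where $T$ acts from degree $i$ to degree $i+1$ by the map induced by the identity of $V$. The relations of $P$ show that $F(V)$ lies in $\mathcal S_m(k[T]/T^n)$. The functor $F$ is additive. The same formula takes families to families, and it commutes with substitution for $t$.

The numbers in Theorem 1 come from the following count.

**Lemma 4.** *If $P$ contains $(\ell_1,\ell_2,\ell_3)$, where $1\le\ell_1\le\ell_2\le\ell_3$, then*
$$\ell_1+\ell_2\le m\qquad\text{and}\qquad \ell_1+\ell_2+\ell_3\le n.$$

*Proof:* An antichain with three points has the form $\{x_i,y_j,z_l\}$, with $l<j<i$, $i-j<m$ and $i-l<n$. Choose one point from each of the three given chains, and vary one choice at a time. This shows that one chain consists of $x$'s, one of $y$'s and one of $z$'s. By the inequalities, all their indices are distinct and lie among $n$ consecutive integers. The indices of the $x$'s and $y$'s lie among $m$ consecutive integers. ✓

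## Lattices and Gradings

Let $(A\subseteq B)$ be an object. Choose an epimorphism $Z=k[[T]]^r\to B$ with $r\le\dim B$. Let $X$ be its kernel and $Y$ the preimage of $A$. Then
$$X\subseteq Y\subseteq Z,\qquad T^mY\subseteq X,\qquad T^nZ\subseteq X.$$
Hence the $k$-space $E=k((T))^r$ becomes a $P$-space, with subspaces
$$E_{x_i}=X_i=T^{-i}X,\qquad E_{y_i}=Y_i=T^{-i}Y,\qquad E_{z_i}=Z_i=T^{-i}Z.$$

*Definition.* A *cut* is a $k[[T]]$-submodule $L$ with $Z_{-c}\subseteq L\subseteq X_c$, together with a $k$-linear projection $\pi$ of $E$ onto $L$ such that $\pi(E_p)\subseteq E_p$ for all $p\in P$.

The condition $\pi(E_p)\subseteq E_p$ is automatic when $E_p$ is *comparable* with $L$, that is, when $E_p\subseteq L$ or $L\subseteq E_p$.

**Lemma 5.** *If $E$ has a cut, then $(A\subseteq B)\cong F(V)$ for a $P_c$-space $V$ of dimension $r$.*

*Proof:* Multiplication by $T$ permutes the subspaces $E_p$. So $\pi'=T\pi T^{-1}$ is a projection onto $TL$ which also preserves all $E_p$. Put
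$$V=L\cap\operatorname{Ker}\pi',\qquad V_p=V\cap E_p .$$
Then $L=V\oplus TL$. As $L$ is free of rank $r$, we have $\dim V=r$. Moreover, each element of $E$ is uniquely a Laurent series $\sum T^jv_j$ with $v_j\in V$, and $L$ consists of the power series.

From $Z_{-c-1}\subseteq TL$ and $L\subseteq X_c$ we get $V_p=0$ for indices below $-c$, and $V_p=V$ for indices at least $c$. So $V$ is a $P_c$-space.

Since $\pi'$ preserves $L\cap X_i$, we have
$$L\cap X_i=V_{x_i}\oplus(TL\cap X_i)=V_{x_i}\oplus T(L\cap X_{i+1}).$$
Start at $i=-c$, where $L\cap X_i=T^cX$, and iterate up to $i=c$, where $L\cap X_i=L$. The result is
$$X=\Big\{\sum T^jv_j:\ v_j\in V_{x_j}\text{ for all }j\Big\}.$$
The same argument applies to $Y$ and $Z$. Therefore $(A\subseteq B)\cong(Y/X\subseteq Z/X)\cong F(V)$. ✓

## The Case $m\le 2$

**Lemma 6.** *If $m\le2$, then $E$ has a cut.*

*Proof:* Put $L=X_0+Y_{-1}$. Since $T^2Y\subseteq X$, we have $L\subseteq X_1\cap Y_0$. So every $X_i$ and every $Y_i$ is comparable with $L$. We also have $Z_{-n}\subseteq L\subseteq Z_0$, which leaves only a finite part of the chain $(Z_i)$.

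Choose successively complements $W_{-n}\subseteq\dots\subseteq W_0$ of $L\cap Z_i$ in $Z_i$. Enlarge $W_0$ to a complement of $L$ in $E$, and let $\pi$ be the projection along this complement. ✓

## The Defect

For $(m,n)=(3,7)$ and $(m,n)=(6,6)$ we choose a subposet $C\subset P$, weights $w(p)$ for $p\in C$, and a number $\omega$.

| $(m,n)$ | $C$ | weights | $\omega$ |
|---|---|---|---|
| $(3,7)$ | $z_{-4}<z_{-3}<z_{-2}<z_{-1}$; $\ y_0<y_1>x_1<x_2$ | $2$ at $y_0$ and $x_2$, otherwise $1$ | $5$ |
| $(6,6)$ | $z_{-2}<z_{-1}$; $\ y_0<y_1$; $\ x_2<x_3$ | all $1$ | $3$ |

In both cases the total weight is $2\omega$. For a $C$-space $V$ put
$$\partial V=\sum_{p\in C}w(p)\dim V_p-\omega\dim V .$$

This is a defect in the sense of Theorem 3. In the case $(6,6)$, a $C$-space is a representation of $\tilde{\mathbb E}_6$ with all arrows pointing to the center, and the two formulas agree.

In the case $(3,7)$, let $Q$ be the pushout of the inclusions of $V_{x_1}$ into $V_{y_1}$ and $V_{x_2}$. Consider the following representation of $\tilde{\mathbb E}_8$:
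$$\begin{array}{ccccccc}
&&&&V_{x_2}&&\\
&&&&\downarrow&&\\
V_{y_0}&\to&V_{y_1}&\to&Q&\to&V\leftarrow V_{z_{-1}}\leftarrow V_{z_{-2}}\leftarrow V_{z_{-3}}\leftarrow V_{z_{-4}}.
\end{array}$$
This construction is fully faithful, because $V_{x_1}$ is the intersection of $V_{y_1}$ and $V_{x_2}$ inside $Q$. The vector $h$ is $2,4,6,5,4,3,2,1$ along the row, with $3$ on top. Substituting $\dim Q=\dim V_{y_1}+\dim V_{x_2}-\dim V_{x_1}$ into the defect gives $\partial V$.

So in both cases, Theorem 3 shows that there are no nonzero maps from an indecomposable $C$-space with $\partial\ge0$ to one with $\partial<0$.

We apply this to the finite dimensional space $\overline E=X_{12}/Z_{-12}$. For the rest of this section, points have index between $-5$ and $5$. For such a point $p$, the space $E_p$ lies between $Z_{-12}$ and $X_{12}$, and we write $\overline E_p$ for its image. Decompose the $C$-space $\overline E$ into indecomposables and collect terms:
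$$\overline E=H\oplus G,$$
where $H$ is the sum of the summands with $\partial\ge0$, and $G$ is the sum of those with $\partial<0$. Then $\operatorname{Hom}(H,G)=0$. **Let $L\subseteq X_{12}$ be the preimage of $H$.**

Any linear projection $\bar\pi$ of $\overline E$ onto $H$ is induced by a projection $\pi$ of $E$ onto $L$: lift $\bar\pi$ on a complement of $L$ in $X_{12}$, and extend to $E$. If $\bar\pi$ preserves $\overline E_p$, then $\pi$ preserves $E_p$.

**Lemma 7.**

1. *$L$ is a $k[[T]]$-submodule of $E$.*
2. *If the points of $C$ above a point $a$ have total weight at least $\omega$, then $E_a\subseteq L$.*
3. *If the points of $C$ below a point $b$ have total weight more than $\omega$, then $L\subseteq E_b$.*

*Proof:* 1. Multiplication by $T$ is a nilpotent endomorphism of the $C$-space $\overline E$. It preserves $H$, because $\operatorname{Hom}(H,G)=0$.

For an upward closed subset $I\subseteq C$, let $k_I$ be the one dimensional $C$-space whose subspaces are nonzero exactly at the points of $I$. Its defect is the weight of $I$ minus $\omega$.

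2\. Take $I=\{p\in C:p\ge a\}$. Every vector of $\overline E_a$ is the image of $1$ under a morphism $k_I\to\overline E$. As $\partial k_I\ge0$, this morphism maps into $H$.

3\. Take $I=\{p\in C:p\not\le b\}$. Every linear form which vanishes on $\overline E_b$ is a morphism $\overline E\to k_I$. As $\partial k_I<0$, it vanishes on $H$. ✓

## The Case $m=3$, $n=7$

**Lemma 8.** *If $m\le3$ and $n\le7$, then $E$ has a cut.*

*Proof:* We regard $E$ as a $P(3,7)$-space. Here are the points adjacent to $C$ in the three chains.

| $a$ | points of $C$ above $a$ | $b$ | points of $C$ below $b$ |
|---|---|---|---|
| $x_0$ | $x_1,x_2,y_0,y_1$ | $x_3$ | $x_1,x_2,y_0,z_{-4}$ |
| $y_{-1}$ | $x_2,y_0,y_1,z_{-1}$ | $y_2$ | $x_1,x_2,y_0,y_1$ |
| $z_{-5}$ | $x_2,z_{-4},\dots,z_{-1}$ | $z_0$ | $y_0,z_{-4},\dots,z_{-1}$ |

Each of the six sets has weight $6>\omega$. By Lemma 7,
$$X_0+Y_{-1}+Z_{-5}\ \subseteq\ L\ \subseteq\ X_3\cap Y_2\cap Z_0 .$$
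So $E_p$ is comparable with $L$ for every $p\notin C$. The projection onto $H$ along $G$ preserves $\overline E_p$ for $p\in C$, and therefore lifts to a cut. ✓

## The Case $m=n=6$

**Lemma 9.** *If $n\le6$, then $E$ has a cut.*

*Proof:* We regard $E$ as a $P(6,6)$-space. This time the table reads as follows.

| $a$ | points of $C$ above $a$ | $b$ | points of $C$ below $b$ |
|---|---|---|---|
| $x_1$ | $x_2,x_3,y_1$ | $x_5$ | $x_2,x_3,z_{-2},z_{-1}$ |
| $y_{-1}$ | $y_0,y_1,z_{-1}$ | $y_3$ | $x_2,x_3,y_0,y_1$ |
| $z_{-3}$ | $x_3,z_{-2},z_{-1}$ | $z_1$ | $y_0,y_1,z_{-2},z_{-1}$ |

Since $\omega=3$, Lemma 7 gives
$$X_1+Y_{-1}+Z_{-3}\ \subseteq\ L\ \subseteq\ X_5\cap Y_3\cap Z_1 .$$
Outside $C$, only the three points $b=x_4,\ y_2,\ z_0$ remain. We need a projection of $C$-spaces $\overline E\to H$ which also preserves the three subspaces $\overline E_b$. We work with representations of $\tilde{\mathbb E}_6$.

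For these three points, the sets $I=\{p\in C:p\not\le b\}$ are
$$\{y_0,y_1,z_{-1}\},\qquad\{x_3,z_{-2},z_{-1}\},\qquad\{x_2,x_3,y_1\}.$$
The corresponding spaces $S_b=k_I$ have defect zero, and their proper nonzero subrepresentations have negative defect. So they are simple objects of the category of regular representations. They are pairwise nonisomorphic.

Choose a linear map
$$\rho_b:\overline E\to R_b=H/(H\cap\overline E_b)$$
which is the canonical map on $H$ and is zero on $\overline E_b$. Make $R_b$ into a direct sum of copies of $S_b$, by putting the whole space at the points of $I$ and zero at the other points. Then $\rho_b$ is a morphism of $C$-spaces. Together these maps give
$$\rho:\overline E\to R=R_{x_4}\oplus R_{y_2}\oplus R_{z_0}.$$

By Theorem 3.1, $\rho$ vanishes on the summands of $H$ of positive defect. The other summands of $H$ are regular. So Theorem 3.2 shows that the image of $\rho|_H$ is regular, and that its kernel $K$ has no indecomposable summand of negative defect.

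The image is a subobject of the semisimple regular object $R$. Hence it is a direct sum of subobjects of the three $R_b$, each a sum of copies of $S_b$. Since $\rho_b|_H$ is surjective at the central vertex, each of these subobjects is all of $R_b$. Thus we have an exact sequence
$$0\to K\to H\xrightarrow{\ \rho\ }R\to0 .$$

By Theorem 3.1, $\operatorname{Ext}^1(G,K)=0$. So there is a morphism $g:G\to H$ with $\rho g=\rho|_G$. The map $\bar\pi=(1,g):H\oplus G\to H$ is a projection of $C$-spaces with $\rho\bar\pi=\rho$. For $v\in\overline E_b$ we get $\rho_b(\bar\pi v)=\rho_b(v)=0$, which means $\bar\pi v\in H\cap\overline E_b$. Therefore $\bar\pi$ lifts to a cut. ✓

## The Finite and the Tame Cases

**Proposition 10.** *The categories in part 1 of Theorem 1 have finite type, and those in part 2 are tame.*

*Proof:* Each of these pairs $(m,n)$ is covered by Lemma 6, 8 or 9. By Lemma 5 and the additivity of $F$, every indecomposable object of dimension $d$ is isomorphic to $F(V)$ for an indecomposable $P_c$-space $V$ of dimension at most $d$. Lemma 4 gives the following implications.

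| If $P$ contains | then |
|---|---|
| $(2,2,2)$ or $(1,3,3)$ | $m\ge4$ and $n\ge6$ |
| $(1,2,5)$ or $(\mathsf N,4)$ | $m\ge3$ and $n\ge7$ |
| $(2,2,3)$ or $(1,3,4)$ | $m\ge4$ and $n\ge7$ |
| $(1,2,6)$ or $(\mathsf N,5)$ | $m\ge3$ and $n\ge8$ |

For the pairs in part 1 the first two rows are excluded, so Theorem 2.1 gives finite type.

For the pairs in part 2 the last two rows are excluded. Work over the algebraic closure of $k$. By Theorem 2.2, the indecomposable $P_c$-spaces of dimension at most $d$ are members of finitely many families. The images of these families under $F$ contain all indecomposable objects of dimension $d$. ✓

*Remark.* This also parametrizes the objects over $k$ itself. The finitely many families which contain the indecomposables of dimension at most $d$ over $\bar k$ are defined over rings $\Gamma=k'[t,f^{-1}]$, with $k'$ finite over $k$.

Let $M$ be an indecomposable object of dimension $d$ over $k$. Some member $\mathcal M(\lambda)$ of these families is a direct summand of $M\otimes_k\bar k$. Let $M'=\mathcal M\otimes_\Gamma k'(\lambda)$ be the fibre at the corresponding closed point. Over $k$, the object $\mathcal M(\lambda)$ is a sum of copies of $M'$, and $M\otimes_k\bar k$ is a sum of copies of $M$. So $M'$ is a summand of a finite sum of copies of $M$, and hence is itself such a sum. Thus, up to multiplicity, every indecomposable of dimension $d$ over $k$ is the fibre of one of finitely many families at a closed point.

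## The Infinite and the Wild Cases

Since the categories grow with $m$ and $n$, the following result completes the proof of Theorem 1.

**Proposition 11.** *The category $\mathcal S_m(k[T]/T^n)$ has infinite type for $(m,n)=(4,6)$ and $(3,7)$. It is wild for $(m,n)=(4,7)$ and $(3,8)$.*

*Proof:* For each of the four pairs consider the subposet
$$D=\{z_{m-n},\dots,z_{-1};\ \ y_0,y_1;\ \ x_{m-2},x_{m-1}\}.$$
Extend a $D$-space $V$ along each of the three chains, by $0$ below these points and by $V$ above them. The generating relations of $P$ are respected, so we obtain a $P_c$-space. Write $F(V)=(A\subseteq B)$, with its grading.

Here $B_0=V$. For $i>0$, the map $T^i:B_0\to B_i$ is onto with kernel $V_{x_i}$, and the map $T^i:B_{-i}\to B_0$ is injective with image $V_{z_{-i}}$. For $i\ge0$, the space $V_{y_i}$ is the preimage of $A_i$ under $T^i$. Hence $F$ is fully faithful as a functor from $D$-spaces to graded pairs with maps of degree zero.

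Graded pairs are graded modules over the algebra of triangular $2\times2$ matrices over $k[T]/T^n$. We use two facts about finite dimensional modules over a finite dimensional $\mathbb Z$-graded algebra [4, Theorems 3.2 and 4.1]. An indecomposable graded module remains indecomposable when the grading is forgotten. Two such modules become isomorphic only if they differ by a shift of the grading.

*Infinite type.* Let $U$ be a finite dimensional $k[t]$-module. For vectors $v_1,\dots,v_s\in k[t]^\ell$, write $\langle v_1,\dots,v_s\rangle$ for the subspace $v_1U+\dots+v_sU$ of $U^\ell$. Let $e_1,\dots,e_\ell$ be the standard basis.

For $(m,n)=(4,6)$ take $V=U^3$ with
$$\begin{aligned}
V_{z_{-2}}&=\langle e_1\rangle,&V_{z_{-1}}&=\langle e_1,e_2\rangle,\\
V_{y_0}&=\langle e_3\rangle,&V_{y_1}&=\langle e_2,e_3\rangle,\\
V_{x_2}&=\langle e_1+e_2+e_3\rangle,&V_{x_3}&=V_{x_2}+\langle e_2+te_3\rangle .
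\end{aligned}$$
A morphism between two such spaces respects $\langle e_1\rangle$, $\langle e_2\rangle=V_{z_{-1}}\cap V_{y_1}$ and $\langle e_3\rangle$, so it is diagonal. Its three components agree because of $V_{x_2}$. They commute with $t$ because of $V_{x_3}\cap V_{y_1}=\langle e_2+te_3\rangle$.

For $(m,n)=(3,7)$ take $V=U^5$ with $V_{z_{i-5}}=\langle e_1,\dots,e_i\rangle$ for $1\le i\le4$, and
$$\begin{aligned}
V_{y_0}&=\langle e_4,e_5\rangle,&V_{y_1}&=\langle e_2,e_3,e_4,e_5\rangle,\\
V_{x_1}&=\langle e_3+e_5\rangle,&V_{x_2}&=V_{x_1}+\langle e_1+e_3+e_4,\ e_2+e_3+te_4\rangle .
\end{aligned}$$
The five coordinate subspaces are, in order,
$$V_{z_{-4}},\quad V_{z_{-3}}\cap V_{y_1},\quad V_{z_{-2}}\cap(V_{x_1}+V_{y_0}),\quad V_{z_{-1}}\cap V_{y_0},\quad V_{y_0}\cap(V_{x_1}+V_{z_{-2}}).$$
So a morphism is diagonal, with components $f_1,\dots,f_5$. The subspace $V_{x_1}$ forces $f_3=f_5$. The subspace
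$$V_{x_2}\cap V_{z_{-1}}=\{(u,\ v,\ u+v,\ u+tv,\ 0):u,v\in U\}$$
forces $f_1=f_2=f_3=f_4$ and $f_1t=tf_1$.

In both cases the functor $U\mapsto V$ is therefore fully faithful. The modules $U=k[t]/t^j$, $j\ge1$, give indecomposable objects $F(V)$ of unbounded dimension.

*Wild type.* Increasing $n$ by one adds to $D$ a new lowest point in the chain of $z$'s. At this point we may place any subspace of $\langle e_1\rangle\cong U$. Given a finite dimensional $k\langle\alpha,\beta\rangle$-module $M$, take
$$U=M\oplus M,\qquad t(u,v)=(\alpha v,\ u+\beta v),$$
and place the subspace $M\oplus0$ at the new point.

A $k[t]$-linear map which respects $M\oplus0$ also respects $t(M\oplus0)=0\oplus M$, so it is diagonal. Commuting with $t$ then says that its two components agree and commute with $\alpha$ and $\beta$. Thus $M\mapsto F(V)$ is a fully faithful functor to graded pairs. The spanning vectors listed for each subspace form part of a basis, so this functor is given by tensoring with a pair that is free of finite rank over $k\langle\alpha,\beta\rangle$.

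The dimension of each $B_i$ is a fixed multiple of $\dim M$. Hence no nonzero object in the image is a proper shift of another. By the two facts quoted from [4] and the Krull–Schmidt theorem, the functor still preserves indecomposability and reflects isomorphisms after the grading is forgotten. ✓
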